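\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr}}

\begin{document}

\title{\bf The Force between 1-Brane Sources on a Light Front\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rozowsky and Thorn defined the force on a light front from the lowest energy $M(R)$ of a quark and an anti-quark that slide along two parallel lines, and they tested this definition at weak coupling. We compare $M(R)$ with the potential $V(R)$ of point sources at arbitrary coupling and with any number of gluons. In the sector without extra quark pairs, which is exact at $N_c=\infty$, the regulated light-front Hamiltonian equals the static Hamiltonian plus a free kinetic term with a shifted mass. If the vacuum is stable, it follows that $M$ grows linearly if and only if $V$ does. Above an explicit quark mass, $M=V+O(R^{1/3})$ in a confining theory, so the string tensions are equal. The bounds are uniform in the cutoff on $P^+$. To treat lighter quarks we use a Euclidean lattice. For every positive mass, the force never increases with $R$ and never falls below the static string tension. Given the usual identification of that tension with the coefficient in Wilson's area law, the force converges to it for almost every mass.
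\end{abstract}

\section{Introduction}

In Euclidean gauge theory, confinement is diagnosed by the energy $V(R)$ of a quark and an anti-quark fixed at two points~\cite{wilson}. The theory confines if $V(R)\sim T_0R$ with $T_0>0$. Such sources are awkward on a light front because they absorb $P^+$. Rozowsky and Thorn~\cite{rt} therefore let each source slide along a line (a 1-brane) parallel to the $x^3$ axis. They called these particles {\it branions} and defined the force from the lowest mass $M(R)$ of the system.

Their evidence for this definition was perturbative. They recovered the Coulomb law from ladder diagrams and from a one-gluon Tamm-Dancoff truncation, and they found asymptotic freedom in the divergent part of the planar one-loop amplitude. The equality of the slopes of $M$ and $V$ in a confining theory was left as an expectation. They also met $P^+=0$ divergences off shell, whose cancellation in larger diagrams remained open.

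Other light-front treatments give up $P^+$ conservation and keep point sources. Burkardt and Klindworth~\cite{bk} and Dalley and van de Sande~\cite{dv} computed the static potential numerically on a transverse lattice. Blunden, Burkardt and Miller~\cite{bbm} explained why $P^++P^-$ is the proper Hamiltonian for such problems. More recently, Chabysheva and Hiller~\cite{ch} obtained static potentials nonperturbatively in quenched Yukawa theories. We know of no nonperturbative comparison of the two definitions of the force.

The semi-classical argument of~\cite{rt} replaces the gauge field by an instantaneous potential and gives
\begin{equation}
M(R)\approx 2m+V(R)+\sqrt{V'(R)/2mR}.
\label{semi}
\end{equation}
This cannot settle the large $R$ behavior, since the string outweighs its ends once $R\gg m/T_0$. We start instead from the fact that, in light-cone gauge, a branion couples only through its charge density, just as a static source does. The two interactions differ only because the branion must have $p^+>0$, and the effect of this restriction can be computed exactly.

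For branions heavier than a mass $m_c$, given in Eq.~(\ref{identity}) below, we obtain
\begin{equation}
0\le M(R)-2\sqrt{m^2-m_c^2}-V(R)\le 3q_*+\frac{q_*^2}{V(R)},
\qquad q_*=\left[\pi^2m_c^2V(R)\right]^{1/3}.
\label{main}
\end{equation}
The coupling is arbitrary and the number of gluons is unrestricted. The lower bound omits extra branion pairs, as in 't Hooft's large $N_c$ limit~\cite{thooft}. The upper bound assumes only that the vacuum is stable.

In section~\ref{Energy} we derive Eq.~(\ref{main}), together with bounds showing that the two confinement criteria agree for every $m>0$. Since $m_c$ grows with the transverse cutoff, in section~\ref{Lattice} we study branions of any positive mass on a Euclidean lattice. There we prove that the force is monotonic and determine its limit. Section~\ref{Conclusion} discusses the consequences and the limitations of these results.

\section{Bounding the Energy}
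\label{Energy}

The branions are Dirac fermions $\psi_r$, $r=1,2$, of bare mass $m$, living on lines a transverse distance $R$ apart. As in~\cite{rt}, the color generators obey $\Tr\, t^bt^c=\delta^{bc}$. Then $t^ct^c=C$, with $C=N_c$ for $U(N_c)$ and $C=N_c-1/N_c$ for $SU(N_c)$. On the front $x^+=0$ we use the variables~\cite{bbm}
\begin{equation}
z=-x^-/\sqrt2,\qquad p=\sqrt2\,p^+=-i\partial_z,\qquad H=(P^++P^-)/\sqrt2 .
\end{equation}
Since $H=\sqrt{M^2+P_3^2}$, minimizing $H$ gives the same mass as minimizing $P^-$ at fixed $P^+$.

We regulate the transverse directions with a lattice of spacing $a$~\cite{bp}, so that the factor $\delta({\bf 0})$ in the Hamiltonian of~\cite{rt} becomes $1/a^2$. In the gauge $A_-=0$, Gauss's law on brane $r$ reads $\partial_zE^c=(g/a^2)(j_r^c+J_r^c)$. Here $j_r^c$ is the color charge density of the gluons at that site and $J_r^c=\,:\!\psi_r^\dagger t^c\psi_r\!:$. We Fourier transform with $\int dz\,e^{-ikz}$, so that the modes with $k>0$ lower $P^+$. Inserting the solution for $E^c$ into the electric energy $\frac12a^2\int dz\,E^cE^c$ gives
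\begin{align}
H=H_g&+\sum_r\int_0^\infty dp\left(\frac p2+\frac{m^2}{2p}\right)
\left(b_r^\dagger b_r+d_r^\dagger d_r\right)\nonumber\\
&+\frac{g^2}{a^2}\sum_r\int_\epsilon^\infty\frac{dk}{2\pi k^2}
\left[j_r^c(k)+J_r^c(k)\right]^\dagger\left[j_r^c(k)+J_r^c(k)\right].
\label{ham}
\end{align}
The operator $H_g$ acts only on the gluons. It contains their $P^+$, the magnetic energy, the electric energy at all other sites, and any gluonic counterterms. We shall not need its explicit form. The ordering in Eq.~(\ref{ham}) differs from the symmetric one by a constant and a purely gluonic operator, which are also included in $H_g$. Finally, $\epsilon\ge0$ cuts off small transfers of $P^+$.

The {\it valence sector} contains one branion on brane 1, one anti-branion on brane 2, and any number of gluons. Let ${\cal K}$ be the space of states of the gluons and the two color indices that are singlets under the residual, $z$-independent gauge transformations. A valence state is a function $\Psi(p_1,p_2)$, with values in ${\cal K}$, which vanishes unless $p_1,p_2>0$. We define $M(R)$ as the infimum of $\langle H\rangle$ over normalized valence states in which each term of Eq.~(\ref{ham}) is finite. At $N_c=\infty$ pair creation is suppressed and this is the full problem. All operator relations below refer to expectation values, so we need not assume that a ground state exists.

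\subsection{Static Sources}

Let $t_1^c=t^c$ and $t_2^c=-(t^c)^T$. For real charge profiles $\rho_r(z)$ of unit integral, define on ${\cal K}$
\begin{equation}
H[\rho_1,\rho_2]=H_g+\frac{g^2}{a^2}\sum_r\int_\epsilon^\infty\frac{dk}{2\pi k^2}
\left[j_r^c(k)+t_r^c\rho_r(k)\right]^\dagger\left[j_r^c(k)+t_r^c\rho_r(k)\right].
\label{static}
\end{equation}
Point sources have $\rho_r(k)=e^{-ikz_r}$, and we then write $H_{\rm st}(z_1,z_2)$. This is the light-front Hamiltonian for two Wilson lines at rest, of the kind used in~\cite{bk,dv}. Call its infimum $V(R,z_1-z_2)$ and put
\begin{equation}
V(R)=\inf_zV(R,z).
\end{equation}
For an attractive and rotationally invariant potential the infimum is at $z=0$.

As a check, consider the abelian theory with $a,\epsilon\to0$. Let $\rho$ be the Fourier transform of the total source density, and let $E_g=\nabla\cdot{\bf A}$. The photon mode $({\bf K},k)$ contributes
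\[
|E_g+g\rho/ik|^2+(k^2/{\bf K}^2)|E_g|^2,
\]
where the second term comes from $P^+$. A coherent state attains the minimum $g^2|\rho|^2/({\bf K}^2+k^2)$. Summing over modes gives $V(R,z)=-g^2/(4\pi\sqrt{R^2+z^2})$ plus self-energies, as it should.

Some of our bounds need the vacuum to be stable, in the sense that adding sources cannot produce negative energy:
\begin{equation}
{\rm (S1)}\quad H[\rho_1,\rho_2]\ge0\ \hbox{ for all profiles},
\qquad\qquad
{\rm (S2)}\quad H\big|_{m=0}\ge0 .
\end{equation}
Both conditions hold identically if $H_g\ge0$, because all the other terms are non-negative. If $H_g$ contains negative counterterms, they are assumptions. A lower bound independent of $R$ would serve equally well, since a constant added to $H_g$ shifts $M$ and $V$ together.

\subsection{Relation between the Two Hamiltonians}

For $k>0$ the operator $J_r^c(k)$ either lowers the momentum of a particle or annihilates a pair. A valence state has no pair on either brane, so
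\begin{equation}
J_r^c(k)\Psi=\theta(p_r)\,t_r^c\,e^{-ikz_r}\Psi ,
\end{equation}
where $e^{-ikz_r}$ replaces the argument $p_r$ by $p_r+k$. Regard $\Psi$ as a function on the whole $(p_1,p_2)$ plane. Then
\begin{equation}
\left[j_r^c+t_r^ce^{-ikz_r}\right]\Psi
=\left[j_r^c+J_r^c\right]\Psi+\theta(-p_r)\,t_r^ce^{-ikz_r}\Psi .
\end{equation}
The first term on the right is supported on $p_r>0$, because $j_r^c$ does not act on $p_r$. The two terms are therefore orthogonal. The squared norm of the second, summed over $c$, is $C\langle\theta(k-p_r)\rangle$. Since $\int_\epsilon^\infty dk\,\theta(k-p)/k^2=1/\max(p,\epsilon)$, we find in the valence sector
\begin{equation}
H=H_{\rm st}(z_1,z_2)+\sum_r\left[\frac{p_r}2+\frac{m^2}{2p_r}
-\frac{m_c^2}{2\max(p_r,\epsilon)}\right],
\qquad m_c^2=\frac{g^2C}{\pi a^2}.
\label{identity}
\end{equation}
The shift $m^2\to m^2-m_c^2$ is the one 't Hooft found in two-dimensional QCD~\cite{thooft2d}. The point of Eq.~(\ref{identity}) is that the bulk gluons, however strongly coupled, enter only through $H_{\rm st}$. From now on we write
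\begin{equation}
\mu=\sqrt{\max(m^2-m_c^2,0)},\qquad
\omega(p)=\frac p2+\frac{\mu^2}{2p}=\mu+\frac{(p-\mu)^2}{2p}.
\end{equation}

\subsection{Lower Bound}

First let $m\ge m_c$. Each bracket in Eq.~(\ref{identity}) is then at least $\omega(p_r)$. The operator $H_{\rm st}$ commutes with $z_1$ and $z_2$, and at fixed positions it is at least $V(R,z_1-z_2)$. Hence
\begin{equation}
H\ge\omega(p_1)+\omega(p_2)+V(R,z_1-z_2).
\label{twobody}
\end{equation}
The right side acts trivially on ${\cal K}$. Thus the ground state energy of a two-body problem, with the exact static potential, is a lower bound for the field theory. The analogous property of the Born-Oppenheimer energy is well known in molecular physics~\cite{epstein}. At weak coupling, with $|p_r-\mu|\ll\mu$, the right side reduces to the Schr\"odinger operator of~\cite{rt}.

Since $\omega\ge\mu$, we have without any stability assumption
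\begin{equation}
M(R)\ge2\mu+V(R),\qquad m\ge m_c .
\label{lower}
\end{equation}
For $0<m<m_c$ we use the fact that $H$ is linear in $m^2$. It is the convex combination of $H|_{m=m_c}$ and $H|_{m=0}$ with weights $m^2/m_c^2$ and $1-m^2/m_c^2$. Eq.~(\ref{lower}) and (S2) then give
\begin{equation}
M(R)\ge\frac{m^2}{m_c^2}\,V(R),\qquad 0<m<m_c .
\label{lowerlight}
\end{equation}

\subsection{Upper Bound}

Take positions $y_1,y_2$ and a normalized $\Omega\in{\cal K}$, and let $v=\langle\Omega|H_{\rm st}(y_1,y_2)|\Omega\rangle$. Our trial state leaves the gluons alone and spreads each source into a wave packet:
\begin{equation}
\Psi=\phi(z_1-y_1)\,\phi(z_2-y_2)\,\Omega,\qquad
\tilde\phi(p)=\sqrt{\frac2q}\,\sin\frac{\pi(p-\mu-\epsilon)}{q}.
\end{equation}
Here $q>0$ is arbitrary, and $\tilde\phi$ is set to zero outside $0\le p-\mu-\epsilon\le q$. This is a valence state, since the singlet condition does not involve $z_r$.

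On the support of $\tilde\phi$ we have $p\ge\epsilon$, so the bracket in Eq.~(\ref{identity}) is at most $\omega(p)$. Also $0\le\omega'\le\frac12$ for $p\ge\mu$. The two brackets together therefore contribute at most
\begin{equation}
2\omega(\mu+q)+\epsilon=2\mu+\epsilon+\frac{q^2}{\mu+q}.
\label{kinetic}
\end{equation}

To estimate $\langle H_{\rm st}\rangle$, put $u_r=z_r-y_r$ and define
\begin{gather}
\xi_r^c(k)=\left[j_r^c(k)+t_r^ce^{-iky_r}\right]\Omega,\qquad
\eta_r^c(k)=t_r^ce^{-iky_r}\left(e^{-iku_r}-1\right)\Omega,\nonumber\\
(\xi,\eta)=\frac{g^2}{a^2}\sum_{r,c}\int_\epsilon^\infty\frac{dk}{2\pi k^2}
\langle\xi_r^c(k)|\eta_r^c(k)\rangle .
\end{gather}
Let a bar denote the average over $u_1,u_2$ with weight $|\phi(u_1)\phi(u_2)|^2$. Expanding the square in Eq.~(\ref{static}) gives
\begin{equation}
\langle\Psi|H_{\rm st}|\Psi\rangle=v+2\,{\rm Re}(\xi,\bar\eta)+\overline{(\eta,\eta)} .
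\label{expand}
\end{equation}
For the last term we use $\int_0^\infty dk\,|e^{-iku}-1|^2/k^2=\pi|u|$ and $\overline{u_r^2}=\int dp\,|\tilde\phi'|^2=\pi^2/q^2$. These give
\begin{equation}
(\bar\eta,\bar\eta)\le\overline{(\eta,\eta)}
\le\frac{\pi m_c^2}2\left(\overline{|u_1|}+\overline{|u_2|}\right)
\le\frac{\pi^2m_c^2}{q}.
\label{eta}
\end{equation}

The cross term in Eq.~(\ref{expand}) involves the unknown electric field in the state $\Omega$, but stability controls it. Apply (S1) to the profiles $\rho_r=(1-\lambda)\delta(z-y_r)+\lambda|\phi(z-y_r)|^2$:
\begin{equation}
0\le\langle\Omega|H[\rho_1,\rho_2]|\Omega\rangle
=v+2\lambda\,{\rm Re}(\xi,\bar\eta)+\lambda^2(\bar\eta,\bar\eta).
\end{equation}
This holds for all real $\lambda$, so $[{\rm Re}(\xi,\bar\eta)]^2\le v\,(\bar\eta,\bar\eta)$. With Eq.~(\ref{eta}), the right side of Eq.~(\ref{expand}) is at most $(\sqrt v+\pi m_c/\sqrt q)^2$. We add Eq.~(\ref{kinetic}) and let $v$ approach $V(R)$. For every $m\ge0$ and $q>0$ the result is
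\begin{equation}
M(R)\le2\mu+\epsilon+\frac{q^2}{\mu+q}
+\left(\sqrt{V(R)}+\frac{\pi m_c}{\sqrt q}\right)^2 .
\label{upper}
\end{equation}
Being variational, this bound also holds at finite $N_c$ with all branion pairs included.

\subsection{Comparison of the Forces}

Eqs.~(\ref{lower}), (\ref{lowerlight}) and (\ref{upper}) have the following consequences. In the first three we set $\epsilon=0$.
\begin{itemize}
\item For $m\ge m_c$, the choice $q=q_*$ and the estimate $q^2/(\mu+q)\le q$ yield Eq.~(\ref{main}). If $V(R)/R\to T_0>0$, then $M(R)=V(R)+O(R^{1/3})$ and $M(R)/R\to T_0$. The mass $m$ is held fixed in this limit.

\item For every $m>0$, $M(R)$ is bounded if and only if $V(R)$ is bounded, and it grows linearly if and only if $V(R)$ does. Thus the two confinement criteria are equivalent.

\item For $m\to\infty$ at fixed $R$ and $a$, the choice $q\propto\mu^{2/5}$ gives $M(R)-2\mu=V(R)+O(m^{-1/5})$. Heavy branions therefore reproduce the whole static potential, at every distance and every coupling.

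\item None of the explicit constants in the bounds is singular as $\epsilon\to0$. If the vacuum remains stable in this limit, then for $m>0$ the energy $M$ stays finite exactly when $V$ does. The motion of the branions introduces no $P^+=0$ divergence into the energy. This is a statement about the energy only, and it does not exhibit the cancellation among the diagrams of~\cite{rt}.
\end{itemize}

\section{Branions of Arbitrary Mass}
\label{Lattice}

The energy $M(R)$ is an invariant mass in $1+1$ dimensions, so it can also be extracted from a Euclidean correlator. We use Wilson's action at any positive coupling, with unit lattice spacing. Expectation values are taken in an infinite volume limit of periodic hypercubes of even side. In this section $M$, $V$ and $T_0$ all refer to this regularization. Branion loops are omitted until subsection~\ref{Loops}.

\subsection{Transfer Matrix}

Let $x$ and $y$ lie in a lattice hyperplane, a distance $d$ apart along an axis. By a {\it string} we mean a continuous $N_c\times N_c$ matrix function $F$ of the links in that hyperplane, which transforms like a Wilson line from $x$ to $y$. For two strings define
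\begin{equation}
\langle F,F'\rangle_n=\frac1{N_c}\left\langle\Tr\left[F\,U_y\,F_{(n)}^{\prime\dagger}\,U_x^\dagger\right]\right\rangle .
\end{equation}
Here $F'_{(n)}$ is $F'$ translated $n$ steps normal to the hyperplane, and $U_x,U_y$ are the straight Wilson lines that close the loop.

The measure is reflection positive about hyperplanes through sites and about those midway between sites~\cite{os,luscher}. Hence the matrices $\langle F,F\rangle_{i+j}$ and $\langle F,F\rangle_{i+j+1}$, with $i,j\ge0$, are positive semi-definite. The sequence is also bounded, so the Stieltjes moment theorem gives the usual spectral representation
\begin{equation}
\langle F,F\rangle_n=\int_0^1\lambda^n\,d\nu_F(\lambda),\qquad d\nu_F\ge0 .
\label{spectral}
\end{equation}
The lowest energy $V(d)$ of two point sources is defined by letting $e^{-V(d)}$ be the supremum of the supports of all the $\nu_F$. By hypercubic symmetry it is independent of the directions chosen. Eq.~(\ref{spectral}) implies
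\begin{equation}
\langle F,F\rangle_{n+1}\le e^{-V(d)}\langle F,F\rangle_n,\qquad
\langle F,F\rangle_{n+1}^2\le\langle F,F\rangle_n\langle F,F\rangle_{n+2}.
\label{ineq}
\end{equation}
It also shows that each $\langle\,\cdot\,,\,\cdot\,\rangle_n$ obeys the Schwarz inequality. Note that $\langle F,F\rangle_0\le\sup\|F\|^2$, in terms of the operator norm.

For the straight string $\Gamma$ of length $T$, $\langle\Gamma,\Gamma\rangle_R$ is the rectangular Wilson loop $W(R,T)$. Put
\begin{equation}
T_0=\liminf_{d\to\infty}\frac{V(d)}d,\qquad
V_W(R)=-\lim_{T\to\infty}\frac{\ln W(R,T)}T,\qquad
T_W=\lim_{R\to\infty}\frac{V_W(R)}R .
\end{equation}
Seiler~\cite{seiler} and Bachas~\cite{bachas} showed that $W>0$ and that $V_W$ is finite and concave, so $T_W$ exists. By construction $V_W\ge V$, and hence $T_W\ge T_0$. It is customary to assume, as in~\cite{rt}, that the rectangular loop measures the lowest energy, which gives $T_W=T_0$. We shall use this equality only at the last step.

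\subsection{Branion Propagator}

We put staggered fermions on the planes $x^1=x^2=0$ and $x^1=R$, $x^2=0$. Their mass is not additively renormalized, so the range $m>0$ includes arbitrarily light branions. The Dirac operator on either plane is
\begin{equation}
(D\chi)(x)=\frac12\sum_{\alpha=0,3}\eta_\alpha(x)
\left[U_\alpha(x)\chi(x+\hat\alpha)-U_\alpha(x-\hat\alpha)^\dagger\chi(x-\hat\alpha)\right],
\end{equation}
with $\eta_0=1$ and $\eta_3=(-1)^{x^0}$. Thus $D=2iX$, where $X$ is Hermitian and $\|X\|\le1$.

Let $S_T=(D+m)^{-1}(0,T\hat0)$. The propagator in the opposite direction is $(-1)^TS_T^\dagger$, because $D$ anticommutes with $(-1)^{x^0+x^3}$. Consider the operator that creates a branion and an anti-branion joined by a straight transverse Wilson line. Up to sign and normalization, its correlator at time separation $T$ is
\begin{equation}
G(R,T)=\langle S_T,S_T\rangle_R,\qquad\hbox{and we set}\quad
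M(R)=\liminf_{T\to\infty}\left[-\frac{\ln G(R,T)}T\right].
\label{corr}
\end{equation}
Here $S_T$ is viewed as a string of length $T$ in the hyperplane $x^1=0$, and the transfer matrix carries it from one brane to the other.

We parametrize the mass by $m=\zeta^{-1}-\zeta$, with $0<\zeta<1$. The generating function of the Chebyshev polynomials $P_n(X)=\cos(n\arccos X)$ gives
\begin{equation}
(D+m)^{-1}=\frac{\zeta}{1+2i\zeta X-\zeta^2}
=\frac{\zeta}{1+\zeta^2}\Big[1+2\sum_{n\ge1}(-i\zeta)^nP_n(X)\Big].
\end{equation}
Such expansions are a standard way to bound the inverse of a band matrix~\cite{dms}. We have $\|P_n(X)\|\le1$, and the matrix element of $P_n(X)$ between $0$ and $T\hat0$ vanishes for $n<T$. So for $T\ge1$
\begin{equation}
S_T=\frac{\zeta^{T+1}}{1+\zeta^2}F_T(\zeta),\qquad
F_T(\zeta)=2\sum_{n\ge T}(-i)^n\zeta^{n-T}P_n(X)(0,T\hat0).
\label{factor}
\end{equation}
The string $F_T(\zeta)$ is analytic in the disc $|\zeta|<1$. At $\zeta=0$ only the leading term $2^{T-1}X^T$ of $P_T$ contributes, and only along the straight path. Therefore, for every gauge field,
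\begin{equation}
\|F_T(\zeta)\|\le\frac2{1-|\zeta|},\qquad F_T(0)=\left(-\frac12\right)^T\Gamma .
\label{fbound}
\end{equation}

\subsection{Monotonicity of the Force}

Apply Eq.~(\ref{ineq}) to $F=S_T$, take logarithms, and divide by $-T$. The lower limit of a sum is at least the sum of the lower limits, so for every $m>0$
\begin{equation}
M(R+1)\ge M(R)+T_0,\qquad 2M(R+1)\ge M(R)+M(R+2).
\label{concave}
\end{equation}
The second inequality extends the argument of Bachas~\cite{bachas} to moving sources. Eqs.~(\ref{factor}) and (\ref{fbound}) also give $M(0)\ge2\ln(1/\zeta)$. It follows that
\begin{equation}
Y(R,\zeta)=M(R)-2\ln(1/\zeta)-T_0R
\end{equation}
is non-negative, non-decreasing and concave in $R$.

If $M(1)$ is finite, then so is every $M(R)$. The attractive force $M(R+1)-M(R)$ is then non-increasing and tends to a limit $T_b(\zeta)\ge T_0$. If $M(1)$ is infinite we set $T_b=\infty$. The next subsection shows that this can happen only for a set of masses of measure zero.

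\subsection{Limit of the Force}

An upper bound on $T_b$ needs a lower bound on $G$. The paths contributing to $S_T$ carry signs and could cancel. We use analyticity in the mass to show that they cannot cancel for most masses. The idea is borrowed from Herman's lower bound on Lyapunov exponents~\cite{herman}.

We first need an inequality. If $f$ is analytic in the unit disc, with $|f|\le1$ and $f(0)\ne0$, then
\begin{equation}
\int_0^1dx\,w(x)\ln\frac1{|f(x)|}\le\ln\frac1{|f(0)|},
\qquad w(x)=\frac{2(1-x)}{(1+x)^3}.
\label{lemma}
\end{equation}
To prove it, put $s=(1-x)/(1+x)$, so that $w\,dx=s\,|ds|$. Write $f$ as its Blaschke product times a function $h$ with no zeros and $|h|\le1$. It is enough to treat each factor separately.

For $h$, Harnack's inequality gives $\ln(1/|h(x)|)\le s^{-1}\ln(1/|h(0)|)$. Integrating against $s\,ds$ gives Eq.~(\ref{lemma}).

For a zero at $\alpha$, put $b=(1-|\alpha|)/(1+|\alpha|)$. Then
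\begin{equation}
\left|\frac{x-\alpha}{1-\bar\alpha x}\right|\ge\frac{\big|x-|\alpha|\big|}{1-|\alpha|x}
=\left|\frac{s-b}{s+b}\right| .
\end{equation}
An integration by parts, using the antiderivative $(s^2-b^2)/2$, gives
\begin{equation}
\int_0^1ds\,s\ln\left|\frac{s+b}{s-b}\right|
=b+\frac{1-b^2}2\ln\frac{1+b}{1-b}\le\ln\frac{1+b}{1-b}=\ln\frac1{|\alpha|}.
\end{equation}
This proves Eq.~(\ref{lemma}).

Now fix $R$ and $0<r<1$, and take
\begin{equation}
f_T(x)=\frac{1-r}2\,e^{RV(T)/2}\,
\frac{\langle F_T(rx),\Gamma\rangle_R}{\sqrt{W(R,T)}} .
\end{equation}
The Schwarz inequality and Eqs.~(\ref{ineq}) and (\ref{fbound}) show that, for $|x|<1$,
\begin{equation}
|f_T(x)|^2\le\frac{(1-r)^2}4\,e^{RV(T)}\langle F_T(rx),F_T(rx)\rangle_R\le1 .
\label{schwarz}
\end{equation}
For real $\zeta=rx>0$, the first inequality in Eq.~(\ref{schwarz}) and Eq.~(\ref{factor}) bound the correlator from below. The value at the origin follows from Eq.~(\ref{fbound}):
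\begin{equation}
G(R,T)\ge\zeta^{2T+2}e^{-RV(T)}|f_T(x)|^2,\qquad
|f_T(0)|^2=\frac{(1-r)^2}{4^{T+1}}\,e^{RV(T)}\,W(R,T).
\label{two}
\end{equation}

Let $T\to\infty$ along a sequence on which $V(T)/T\to T_0$. By the first relation in Eq.~(\ref{two}),
\[
Y(R,rx)\le\liminf\frac2T\ln\frac1{|f_T(x)|}.
\]
The functions on the right are non-negative, so Fatou's lemma applies. With Eq.~(\ref{lemma}) and the second relation in Eq.~(\ref{two}), it gives
\[
\int_0^1dx\,w(x)\,Y(R,rx)\le V_W(R)-T_0R+2\ln2 .
\]
We change variables to $\zeta=rx$ and let $r\to1$, using Fatou's lemma again. The result is
\begin{equation}
\int_0^1d\zeta\,w(\zeta)\,Y(R,\zeta)\le V_W(R)-T_0R+2\ln2 .
\label{sumrule}
\end{equation}
As a check, free branions have $M=2\,{\rm arcsinh}\,m$. Then $Y=2\,{\rm arcsinh}\,m-2\,{\rm arcsinh}(m/2)$ lies between $0$ and $2\ln2$, which is consistent with Eq.~(\ref{sumrule}) since $\int_0^1 w\,d\zeta=\frac12$.

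Finally, divide Eq.~(\ref{sumrule}) by $R$ and let $R\to\infty$. Fatou's lemma gives
\begin{equation}
\int_0^1d\zeta\,w(\zeta)\left[T_b(\zeta)-T_0\right]\le T_W-T_0 .
\label{tension}
\end{equation}
The integrand is non-negative. Hence, if $T_W=T_0$,
\begin{equation}
\lim_{R\to\infty}\left[M(R+1)-M(R)\right]=T_0\qquad\hbox{for almost every } m>0 .
\label{limit}
\end{equation}

More can be said if $V_W(R)-T_0R$ is bounded, as it is for a potential of the form $T_0R+{\rm const}+O(1/R)$. Monotone convergence in Eq.~(\ref{sumrule}) then shows that $M(R)-T_0R$ has a finite limit for almost every mass. Its increments are non-increasing and summable, so the force is $T_0+o(1/R)$.

\subsection{Branion Loops}
\label{Loops}

At finite $N_c$ all branion loops can be included if the branes have a fixed length of $L$ sites. Restrict $D$ to those sites and to $0\le x^0\le T$, with open boundaries. The determinant of $D+m$ is real and gauge invariant. The full correlator, normalized by the pure gauge partition function, is therefore Eq.~(\ref{corr}) with $S_T$ replaced by the string $S_T\det(D+m)$. Eq.~(\ref{concave}) follows as before.

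With $n=N_cL(T+1)$ we have $\det(D+m)=\zeta^{-n}\Delta(\zeta)$, where $\Delta(\zeta)=\det(1+2i\zeta X-\zeta^2)$. This polynomial satisfies $\Delta(0)=1$ and $|\Delta|\le4^n$ in the disc. We repeat the last subsection with $F_T$ replaced by $4^{-n}\Delta F_T$. This adds $2N_cL\ln(4/\zeta)$ to the definition of $Y$ and $2N_cL\ln4$ to the right side of Eq.~(\ref{sumrule}). Neither term depends on $R$, so Eqs.~(\ref{tension}) and (\ref{limit}) are unchanged.

\section{Discussion and Conclusion}
\label{Conclusion}

We have compared the 1-brane definition of the force with the point source definition without expanding in the coupling. On the light front, Eq.~(\ref{identity}) and vacuum stability show that the two confinement criteria agree for every positive mass, and that the tensions agree for $m\ge m_c$. The proofs remain valid if ${\cal K}$ is replaced by any subspace. The bounds can therefore be used to check variational light-front calculations with a limited number of gluons.

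The Euclidean argument adds information about finite distances. By Eq.~(\ref{concave}), the branion force at any $R$ is an upper bound on the static string tension. The same equation shows that the semi-classical formula (\ref{semi}) cannot be the true large $R$ expansion in a confining theory. For $V=T_0R+{\rm const}+O(1/R)$, that formula makes $M-T_0R$ approach its limit from above, like $R^{-1/2}$. We have shown that $M-T_0R$ never decreases. A natural interpretation is that the inertia of the string, which Eq.~(\ref{semi}) omits, removes this term.

Several questions remain open. All our results concern regulated theories. We have not proved that $T_0>0$, or that the two regularizations have a common continuum limit. The light-front lower bounds omit extra branion pairs, and on the Euclidean lattice we have included loops only for branes of finite length. Eq.~(\ref{limit}) uses $T_W=T_0$ and leaves room for a set of exceptional masses of measure zero. Finally, it would be valuable to prove the equality of the tensions for $m<m_c$ directly on the light front. We expect this to require the locality of $H_g$, which section~\ref{Energy} does not use.

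\end{document}
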